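# On the Stability of Charged Metallic Bubbles against Deformations of Any Multipolarity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Pomorski and Dietrich proposed that shell effects can stabilize a highly charged hollow metal cluster, and tested this for one spheroidal deformation. We allow both surfaces to deform independently and derive the second variation of the energy exactly. We prove that all sufficiently large bubbles with $N=2(\ell+1)^2$ electrons, and a wall somewhat thicker than half a Fermi wavelength, are strict local minima at their equilibrium charge. This holds for every surface tension if corrugations shorter than half a Fermi wavelength are excluded. No cutoff is needed if the surface tension is at least that of the confined electron gas. The fissility of these bubbles grows like $N^{1/2}$, and the lower bound on the thickness is sharp. The radial quantization is essential: with the angular shells alone, large bubbles have an octupole instability.

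**PACS:** 36.40.Qv, 36.40.Wa, 73.22.-f

## 1 Introduction

Electronic shells have been known to govern the abundance of metal clusters since 1984 [1, 2]. Their effect on the energy is commonly described by adding a shell correction [3] to the energy of a liquid drop. A classical charged drop becomes unstable when its fissility exceeds 1 [4].

Pomorski and Dietrich [5] found that a sufficiently charged cluster lowers its energy by forming a bubble, whose magic electron numbers are $2(\ell+1)^2$. For one antimony bubble they computed a barrier along a one-parameter family of concentric spheroids. This leaves open the displacement of the cavity, modulations of the wall thickness and all higher multipoles.

These modes can be dangerous. Moretto, Tso and Wozniak [6] stabilized classical nuclear bubbles only by filling them with vapour. Yu, Bulgac and Magierski [7] found numerically that shell effects usually push a cavity off centre. Hollow jellium clusters have been studied within spherical symmetry [8]. Stability analyses covering all modes exist for free-electron nanowires [9], and Baur [10] recently derived the second variation of eigenvalue sums for the compact sphere. To our knowledge, no metallic bubble has been shown to be stable against general deformations.

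We establish such stability for an infinite sequence of magic numbers, with a fissility that grows without bound. We also obtain the limiting stiffness of each multipole in closed form. It separates two effects: the closure of an angular shell prevents fission, while the radial quantization keeps the wall uniform.

Section 2 sets up the model and derives the level shifts. The stability theorem and its converse statements are proved in Section 3 and discussed in Section 4.

## 2 Theoretical model

**The energy.** The metal has fixed volume $V$ and total surface $S$. It contains $n$ atoms and $N=n-q$ free electrons, which move in an infinite square well as in Ref. [5]. We put $\hbar^2/2M=1$, so that the levels $\lambda_i$ are the Dirichlet eigenvalues of the Laplacian, counted with spin. Up to a constant,

$$E=E_{\rm LD}+E_{\rm shell},\qquad E_{\rm LD}=\sigma S+E_{\rm Cb},\qquad E_{\rm Cb}=\frac{q^2e_0^2}{2\mathcal C},\tag{2.1}$$

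where $\mathcal C$ is the capacity of the outer surface.

The smoothing that defines $E_{\rm shell}$ should extend over the largest shell spacing [7]. In a thin bubble this is the radial spacing, which is comparable to the Fermi energy. We therefore take the smooth part from Weyl's expansion, as in Refs. [7, 9], and keep the same volume and surface terms as in the liquid drop:

$$E_{\rm shell}=\sum_{i\le N}\lambda_i-\tfrac35Nk_F^2-\sigma_eS,\qquad k_F^3=\frac{3\pi^2N}{V},\qquad \sigma_e=\frac{k_F^4}{16\pi}.\tag{2.2}$$

Strutinsky smoothing over the angular shells alone is treated separately in Theorem 2.

Let $R_1>R_2$ be the radii of the spherical bubble, and put

$$h=R_1-R_2,\qquad R=\sqrt{R_1R_2},\qquad \varepsilon=\frac1\pi\ln\frac{R_1}{R_2},\qquad \kappa=\frac{k_Fh}{\pi}.$$

We choose the unit of length so that $\varepsilon R=1$. Then $h=\pi+O(\varepsilon^2)$, and we define

$$x=\frac{\varepsilon^2N}{2}=\frac23\kappa^3+O(\varepsilon^2),\qquad g=\frac{8\pi R^2(\sigma-\sigma_e)}{N}=\frac{3\kappa}8\Big(\frac{\sigma}{\sigma_e}-1\Big)+O(\varepsilon^2),\qquad T=2-\frac x2+g.\tag{2.3}$$

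By *large bubbles* we mean $N\to\infty$ with $(\kappa,\sigma/\sigma_e)$ in a compact subset of $0<\kappa<(9/2)^{1/3}$, $\sigma>0$. Thus $\varepsilon\to0$ and $x$ stays below 3. The constants $c,C>0$ are uniform on such a set.

With $r=Re^{\varepsilon z}$ and $\psi=r^{-1/2}\Phi$, the Schrödinger equation becomes

$$\big[-\partial_z^2+\varepsilon^2(\hat l^{\,2}+\tfrac14)\big]\Phi=\lambda e^{2\varepsilon z}\Phi,\qquad |z|<\pi/2.\tag{2.4}$$

The low levels are $j^2+s_l+O(\varepsilon)$, with $j=1,2,\dots$ and $s_l=\varepsilon^2(l+\frac12)^2$. For $N=2(\ell+1)^2$ and $x<3$, exactly the multiplets $j=1$, $l\le\ell$ are occupied, and there is a gap above them. We write $\langle\cdot\rangle$ for the average over these states. In the limit, $s_l$ is uniformly distributed on $[0,x]$.

**Deformations.** The deformed surfaces are

$$r=R_{1,2}\,e^{\beta_{1,2}},\qquad \beta_{1,2}=\xi\pm\tfrac12\pi\varepsilon\tau,\tag{2.5}$$

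where $\xi$ and $\tau$ are functions of the angles. The walls in (2.4) then move by $Z_\pm=\zeta\pm\pi\tau/2$, with $\zeta=\xi/\varepsilon$. To leading order, $\xi$ bends the wall and $\theta=\xi+\tau$ is the relative change of its thickness. We remove translations by requiring that $\xi$ have no dipole component.

The volume constraint is handled through $\mathcal L=E+pV$, with $k_F$ frozen. Because of the gap, $\mathcal L$ is smooth near a magic bubble, and its second variation is rotation invariant. It therefore suffices to consider deformations $(\xi Y,\tau Y)$, where $\xi,\tau$ are now numbers and $Y$ is a real spherical harmonic of degree $L$ with mean square 1. We put

$$\nu=L(L+1),\qquad k=\varepsilon\sqrt\nu .$$

A superscript $(i)$ denotes the term of order $i$ in the deformation.

**Uniform displacements.** Let $U(\lambda;\xi,\tau)$ be the lowest Dirichlet eigenvalue of $-d^2/dz^2-\lambda e^{2\varepsilon z}$ on $|z-\zeta|<\frac\pi2(1+\tau)$. After a shift and a rescaling of $z$, one sees that $U$ is analytic and even in $\varepsilon$. Hence

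$$U=(1+\tau)^{-2}-\lambda e^{2\xi}+O(\varepsilon^2),$$

and this expansion may be differentiated. A level $\lambda(s)$ solves $s+U=0$. Put $\rho=-\partial_\lambda U$ and $A(s)=(U^{(1)})^2/\rho$, both evaluated on the undeformed level. Implicit differentiation, with $d\lambda/ds=1/\rho$, gives

$$\lambda^{(1)}=U^{(1)}/\rho,\qquad \lambda^{(2)}=U^{(2)}/\rho+\tfrac12A'(s).\tag{2.6}$$

Up to errors $O(\varepsilon^2)$ in the coefficients,

$$\rho=1,\qquad U^{(1)}=-2(\theta+s\xi),\qquad U^{(2)}=3\tau^2-2(1+s)\xi^2,\qquad A=4(\theta+s\xi)^2.\tag{2.7}$$

**General displacements.** The levels and states of a multiplet can be chosen analytic in the amplitude of the deformation [11]. Since $\partial_z^2\Phi^{(0)}$ vanishes at the walls, the boundary conditions are

$$\Phi^{(1)}=-Z_\pm Y\partial_z\Phi^{(0)},\qquad \Phi^{(2)}=-Z_\pm Y\partial_z\Phi^{(1)}.$$

We multiply the second-order equation by the normalized $\Phi^{(0)}$ and apply Green's formula. This gives

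$$\lambda^{(2)}=\int d\Omega\,\big[\Phi^{(1)}\partial_z\Phi^{(1)}\big]-\lambda^{(1)}\int e^{2\varepsilon z}\Phi^{(0)}\Phi^{(1)},\tag{2.8}$$

where $[\,\cdot\,]$ is the value at $z=\pi/2$ minus that at $z=-\pi/2$. By Green's formula again, (2.8) does not change if a state of the multiplet is added to $\Phi^{(1)}$.

We split $YY_{lm}$ into components of angular momentum $l'$. Averaged over $m$, their squared norms are

$$w_{ll'}=(2l'+1)\begin{pmatrix}l&l'&L\\0&0&0\end{pmatrix}^2,\qquad \sum_{l'}w_{ll'}P_{l'}=P_lP_L.\tag{2.9}$$

The component $l'=l$ obeys the equations of a uniform displacement, so it contributes $w_{ll}$ times the second expression in (2.6).

For $l'\ne l$, put $\Delta=s_{l'}-s_l$ and $H=-d^2/dz^2+s_l-\lambda e^{2\varepsilon z}$. Let $\varphi_j$ be the orthonormal Dirichlet eigenfunctions of $H$, with eigenvalues $0=d_1<d_2<\dots$. The contribution is $w_{ll'}B(\Delta)/\rho$, where

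$$B(\Delta)=[WW'],\qquad (H+\Delta)W=0,\qquad W=-Z_\pm\varphi_1'\ \text{ at the walls}.$$

With $\gamma_j=[Z\varphi_1'\varphi_j']$, Green's formula and Parseval's identity give

$$(\varphi_j,W)=\frac{\gamma_j}{d_j+\Delta},\qquad \frac{dB}{d\Delta}=\|W\|^2=\sum_j\frac{\gamma_j^2}{(d_j+\Delta)^2}.$$

Near $\Delta=0$ we have $W=\gamma_1\varphi_1/\Delta+W_0+O(\Delta)$, with $W_0\perp\varphi_1$ and $HW_0=-\gamma_1\varphi_1$. So $W_0$ is the first-order change of $\varphi_1$ in the eigenvalue problem for $U$, and $U^{(1)}=-\gamma_1$. The argument leading to (2.8) gives $[W_0W_0']=U^{(2)}$. This fixes the constant of integration:

$$B(\Delta)=-\frac{(U^{(1)})^2}{\Delta}+U^{(2)}+\sum_{j\ge2}\frac{\gamma_j^2\,\Delta}{d_j(d_j+\Delta)}.$$

The mean second-order shift of the multiplet is therefore, exactly,

$$\bar\lambda^{(2)}_l=\frac{U^{(2)}}\rho+\frac12w_{ll}A'(s_l)-\frac{A(s_l)\,\chi_l}{\varepsilon^2(2l+1)}+\Gamma_l,\tag{2.10}$$

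where

$$\chi_l=\sum_{l'\ne l}\frac{(2l+1)\,w_{ll'}}{l'(l'+1)-l(l+1)},\qquad \Gamma_l=\frac1\rho\sum_{j\ge2}\gamma_j^2\sum_{l'}\frac{w_{ll'}\,\Delta}{d_j(d_j+\Delta)}.$$

**The angular sums.** Let $a_i=4^{-i}\binom{2i}{i}$, and let $c_m=a_{(L+m)/2}\,a_{(L-m)/2}$ for $m=-L,-L+2,\dots,L$. We set $c_0=0$ for odd $L$, so that always $c_0=P_L(0)^2$. Adams' formula [12] states that

$$w_{ll'}=\frac{2l'+1}{2K+1}\,\frac{a_{K-l}\,a_{K-l'}\,a_{K-L}}{a_K},\qquad 2K=l+l'+L,\tag{2.11}$$

when $K$ is an integer and the triangle condition holds. With $u=2l+1$ and $y=u+m$, it reads

$$w_{l,l+m}=(y+m)\,c_m\,b(y),\qquad b(y)=\frac{(y-L+1)(y-L+3)\cdots(y+L-1)}{(y-L)(y-L+2)\cdots(y+L)}=\sum_m\frac{c_m}{y+m}.$$

The partial fractions follow by taking residues. They also show that $\sum_m c_m=1$.

If $2l<L$, only $l'>l$ occur, and so $\chi_l>0$. If $2l\ge L$, the zeros of $b$ enforce the triangle condition, and

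$$\frac{\chi_l}{u}=\sum_{m\ne0}c_m\,b(u+m)\Big(\frac1m+\frac1{u+m}\Big).$$

The symmetry $c_m=c_{-m}$ gives

$$\frac{b(y)}{y}=\frac{c_0}{y^2}-\sum_{m'\ne0}\frac{c_{m'}}{m'(y+m')}.$$

We put $y=u+m$, multiply by $c_m$ and sum over all $m$. The double sum cancels the terms with $1/m$ in $\chi_l/u$, leaving $\chi_l/u=c_0\big(\sum_mc_m(u+m)^{-2}-b(u)/u\big)$. Thus

$$\chi_l=c_0\sum_{m>0}m\,c_m\Big(\frac1{(u-m)^2}-\frac1{(u+m)^2}\Big)\qquad(2l\ge L).\tag{2.12}$$

In particular, $\chi_l=0$ for odd $L\le 2l$. A closely related sum, with the same vanishing property, appears in Ref. [13].

The product $(2l+1)w_{ll'}$ is symmetric in $l,l'$, so only the pairs $l\le\ell<l'$ survive in $\sum_{l\le\ell}\chi_l$. There are $m$ such pairs with $l'-l=m$, and each tends to $c_m/m$ as $\ell\to\infty$. Hence

$$\chi_l\ge0,\qquad \sum_{l=0}^\infty\chi_l=\tfrac12(1-c_0).\tag{2.13}$$

Finally, $w_{ll}=c_0\,u\,b(u)$ decreases for $u>L$ and vanishes for $2l<L$. Therefore

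$$\lim_{l\to\infty}w_{ll}=c_0,\qquad \max_l w_{ll}\le c_0/a_L=O(L^{-1/2}).\tag{2.14}$$

**The radial sum.** Let $L\ge1$; for $L=0$ we have $\Gamma_l=0$. Differentiating (2.9) at argument 1 gives

$$\sum_{l'} w_{ll'}\Delta=k^2,\qquad \sum_{l'} w_{ll'}\Delta^2=k^4+2k^2\varepsilon^2l(l+1).\tag{2.15}$$

Since $\Delta\ge-x$ and $x<3$, we have $d+\Delta\ge cd$ for $d\ge3-O(\varepsilon)$. We use

$$\frac{\Delta}{d(d+\Delta)}=\frac\Delta{d^2}-\frac{\Delta^2}{d^2(d+\Delta)}\tag{2.16}$$

and (2.15) when $k^2\le d$, and the trivial bound $C/d$ otherwise. The result is

$$\Big|\sum_{l'}\frac{w_{ll'}\Delta}{d(d+\Delta)}\Big|\le\frac{Ck^2}{d(d+k^2)}.\tag{2.17}$$

The derivative with respect to $d$ obeys the same bound, by the same argument.

The potential in $H$ is $-1+O(\varepsilon)$. The standard Sturm–Liouville estimates therefore give, uniformly in $j$,

$$d_j=j^2-1+O(\varepsilon),\qquad \gamma_j^2=\frac{16j^2}{\pi^2}\big(v_j^2+O(\varepsilon)(\zeta^2+\tau^2)\big),$$

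where $v_j=\zeta$ for even $j$ and $v_j=\pi\tau/2$ for odd $j$. With $d=j^2-1$ we define

$$I_j=\frac{j^2}{k^2}\Big\langle\sum_{l'}\frac{w_{ll'}\Delta}{d(d+\Delta)}\Big\rangle,\qquad J_+=I_2+I_4+\dots,\qquad J_-=I_3+I_5+\dots.$$

By (2.17), $|I_j|\le C/(j^2+k^2)$, and

$$\langle\Gamma_l\rangle=\frac{16k^2}{\pi^2}\Big(J_+\zeta^2+J_-\frac{\pi^2\tau^2}4\Big)+O(\varepsilon)\frac{k^2}{1+k}(\zeta^2+\tau^2).\tag{2.18}$$

We need $J_\pm$ along sequences of large bubbles for which $x$ and $k$ have limits. There are three cases.

(i) If $k\to0$, then $\Delta\to0$ uniformly, and (2.15), (2.16) give $I_j\to j^2(d-x)/d^3$. The sums of $j^2/d^2$ and $j^2/d^3$ over even $j$ are $\pi^2/16$ and $\pi^2/64$. Hence

$$16J_+/\pi^2\to1-x/4.\tag{2.19}$$

(ii) If $k$ has a finite positive limit, Stirling's formula turns (2.11) into

$$w_{ll'}\simeq\frac{4l'}{\pi\sqrt{(L^2-(l'-l)^2)((l'+l)^2-L^2)}}$$

inside the allowed interval, where $l'$ advances in steps of 2. This is the distribution of $l'^2=l^2+L^2+2lL\cos\phi$ for a uniform angle $\phi$. It has total weight 1, so no weight accumulates at the endpoints. Consequently

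$$\Big\langle\sum_{l'}\frac{w_{ll'}}{d+\Delta}\Big\rangle\to\frac1x\int_0^x\frac{ds}{\sqrt{(d+k^2)^2-4sk^2}}=\frac1D,$$

where $D$ is the larger root of $D^2-(d+k^2)D+xk^2=0$. Since $x<d$, we have $D>d$, and so $D-d=k^2(1-x/D)\ge k^2(1-x/d)$. In both cases (i) and (ii) it follows that

$$\lim I_j\ge\Big(k^2+\frac{d^2}{d-x}\Big)^{-1}.\tag{2.20}$$

(iii) If $k\to\infty$, then eventually $\Delta\ge k^2(1-2l/L)\ge k^2/2$. Hence $I_j\ge1/(2j^2+k^2)$ and

$$J_\pm\ge c/k.\tag{2.21}$$

## 3 Results

**Theorem 1.** *Let $N=2(\ell+1)^2$, and let $(\kappa,\sigma/\sigma_e)$ lie in a compact subset of one of the following ranges.*

- *(A) $\sigma\ge\sigma_e$ and $1<\kappa<(9/2)^{1/3}$. All multipoles are admitted.*
- *(B) $\sigma>0$ and $1<\kappa\le(9/4)^{1/3}$. The multipoles $L\le2k_FR$ are admitted.*

*For all sufficiently large $\ell$, the spherical bubble is stationary at exactly one charge $q>0$, given by*

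$$q^2e_0^2=2\sqrt3\;T\kappa^{-5/2}\,\frac{\epsilon_F}{k_F}\,N^{3/2}\big(1+O(N^{-1/2})\big),\tag{3.1}$$

*where $\epsilon_F=\hbar^2k_F^2/2M$. At this charge its energy is lower than that of the compact sphere. It is also strictly lower than that of every admitted nonzero deformation (2.5) which conserves the volume and is sufficiently small in $C^2$.*

The cutoff in (B) excludes no physical degree of freedom. It leaves about $6N/\kappa>4.5N$ shape parameters, more than the $3n$ coordinates of the ions. Some cutoff is necessary when $\sigma<\sigma_e$, because the Weyl term in (2.2) then oversubtracts on corrugations much finer than the Fermi wavelength.

The proof has five steps.

**Equilibrium.** Only the monopole contributes to the first variation. By (2.6) and (2.7), the first-order part of $\mathcal L/N$ is

$$-2\tau-(2+x)\xi+2g\xi-\frac{E_{\rm Cb}}N\xi+\frac{pV}N(3\xi+\tau),$$

up to errors $O(\varepsilon)$ in the coefficients. It vanishes precisely for

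$$pV/N=2+O(\varepsilon),\qquad E_{\rm Cb}/N=2T+O(\varepsilon).\tag{3.2}$$

By (2.3), $T>1/2$ in the limit in both (A) and (B). Restoring the units gives (3.1).

The shape-dependent energy of the bubble is $O(N)$. The compact sphere of the same volume has radius $R_0\propto N^{1/3}$, whereas $R_1\propto N^{1/2}$. Its Coulomb energy is therefore of order $N^{7/6}$, and its other shape-dependent terms are at least $-CN^{2/3}$. So the bubble lies lower.

**Fixed multipoles.** Let $Q_L$ be the second-order part of $\mathcal L/N$. For $L\ge1$, the classical expansion of the capacity [4] reads $\mathcal C=R_1\big(1+(L+\frac12)\beta_1^2\big)$ in our variables. Adding the expansions of area and volume, we obtain

$$Q_L=\langle\bar\lambda_l^{(2)}\rangle+\frac g2\Big(2+\frac\nu2\Big)\big(e^{\pi\varepsilon}\beta_1^2+e^{-\pi\varepsilon}\beta_2^2\big)-\frac{E_{\rm Cb}}N\Big(L+\frac12-\delta_{L0}\Big)\beta_1^2+\frac{6\pi p}N\big(R_1^3\beta_1^2-R_2^3\beta_2^2\big).\tag{3.3}$$

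Let $\ell\to\infty$ at fixed $L$. By (2.7), (2.13), (2.14), (2.18) and (2.19), the averages of the four terms in (2.10) tend to

$$3\tau^2-(2+x)\xi^2,\qquad \frac{c_0}{2x}\big(A(x)-A(0)\big),\qquad -\frac{1-c_0}{2x}A(0),\qquad \nu\Big(1-\frac x4\Big)\xi^2.$$

By (3.2), the other three terms in (3.3) tend to

$$g\Big(2+\frac\nu2\Big)\xi^2,\qquad -T(2L+1-2\delta_{L0})\xi^2,\qquad 9\xi^2+6\xi\tau.$$

The sum of these seven expressions is

$$\boxed{\,Q_L\to T\Big(\frac{(L-1)(L-2)}2+2\delta_{L0}\Big)\xi^2+\Big(3-\frac2x\Big)\theta^2+\frac2x\,P_L(0)^2\,(\theta+x\xi)^2\,}\tag{3.4}$$

For $L=1$ the limit vanishes at $\theta=0$, as translation invariance requires.

The condition $\kappa>1$ is equivalent to $x>2/3$ in the limit. Under it, (3.4) is positive definite for $L=0$ and for $L\ge3$. It is positive for $L=1$, where $\xi=0$. For $L=2$ the first term vanishes, but the other two form a positive definite expression because $P_2(0)^2=1/4$.

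**Growing multipoles.** For $v=(\xi,\tau)$ put

$$\|v\|^2=\xi^2+(1+k)\tau^2+\frac{k^2}{1+k}\zeta^2.$$

Let $\ell$ and $L$ both tend to infinity. Since $L\xi^2\le(L^{-1}+\varepsilon)\|v\|^2$ and $L\varepsilon^2\tau^2\le\varepsilon\|v\|^2$, the Coulomb and pressure terms in (3.3) are $o(\|v\|^2)$. By (2.14), so is the term with $w_{ll}$.

Moreover, $U^{(2)}/\rho=3\tau^2+o(\|v\|^2)$ and $A=4\tau^2+o(\|v\|^2)$. By (2.13), the third term of (2.10) thus averages to at least $-(2/x)\tau^2-o(\|v\|^2)$. If $g\ge0$, we drop the surface term. If $g<0$, we are in case (B), where $k$ is bounded. With $g_-=\min(g,0)$, Eq. (2.18) gives

$$Q_L\ge\Big(3-\frac2x\Big)\tau^2+\frac{16k^2}{\pi^2}\Big\{\Big(J_++\frac{\pi^2g_-}{32}\Big)\zeta^2+\Big(J_-+\frac{\pi^2g_-}{32}\Big)\frac{\pi^2\tau^2}4\Big\}-o(\|v\|^2).\tag{3.5}$$

In case (A), $g_-=0$. Then (2.20) and (2.21) show that (3.5) is at least $c\|v\|^2$ for every limit of $k$ in $[0,\infty]$.

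In case (B), the limits satisfy $x\le3/2$ and $k^2\le4\kappa^2<7$. For $d\ge3$ we then have

$$\frac{d^2}{d-x}=d+x+\frac{x^2}{d-x}\le d+3.$$

So (2.20) gives $\lim I_j\ge1/(j^2+9)$, and

$$\lim J_\pm\ge\sum_{j=3,5,\dots}\frac1{j^2+9}=\frac\pi{12}\tanh\frac{3\pi}2-\frac1{10}>0.161.$$

On the other hand, (2.3) and $\sigma>0$ give $-\pi^2g_-/32\le3\pi^2\kappa/256<0.152$ in the limit. Again (3.5) is at least $c\|v\|^2$.

**Uniformity.** There are constants $c>0$ and $\ell_0$ such that

$$Q_L\ge c\|v\|^2\qquad\text{for all }\ell\ge\ell_0\text{ and all admitted }L.\tag{3.6}$$

Otherwise there would be a sequence with $\ell\to\infty$ and $\limsup Q_L/\|v\|^2\le0$. Along a subsequence, $x$, $g$ and $k$ have limits, and $L$ is either constant or tends to infinity. The two preceding steps exclude both possibilities.

**Higher orders.** We now fix $\ell\ge\ell_0$ and allow constants to depend on it. Case (B) has finitely many parameters, so (3.6) already implies a strict local minimum of $\mathcal L$.

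Case (A) requires a remainder estimate, of the kind used in Ref. [14]. For a general deformation $v$, put $\delta=\|v\|_{C^2}$ and $\eta=\|v\|_{H^{1/2}}$. As $L\to\infty$, the surface term in (3.3) grows like $gL^2$ and the other terms are $O(L)$. Together with (3.6), this gives

$$\mathcal L^{(2)}\ge c\,\big(\eta^2+g\|v\|_{H^1}^2\big).\tag{3.7}$$

Extend $Z_\pm$ harmonically to a function $Z$ on $[-\frac\pi2,\frac\pi2]\times S^2$. Then $\|Z\|_{W^{1,\infty}}\le C\delta$ and $\|Z\|_{H^1}\le C\eta$. The map $z\mapsto z+tZ$ transfers the eigenvalue problem for $tv$ to the undeformed region. There its energy form $\mathfrak a_t$ and norm form $\mathfrak m_t$ are holomorphic for $|t|\le c/\delta$. Their coefficients change by $O(|t|\delta)$ uniformly and by $O(|t|\eta)$ in $L^2$. They differ from their linear Taylor polynomials by $O(|t|^2\eta^2)$ in $L^1$.

The occupied states $\Phi_i$ have bounded gradients, so $\mathfrak a_t^{-1}\mathfrak m_t\Phi_i$ changes by $O(|t|\eta)$ in $H^1$. Because of the gap, Cauchy's formula for the spectral projection gives a basis $\Phi_i+O(|t|\eta)$ of the perturbed occupied space.

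The level sum $f(t)$ is the trace of $\mathfrak m_t^{-1}\mathfrak a_t$ in this basis. The terms linear in the change of basis cancel when taken with $\mathfrak a_0$ and $\mathfrak m_0$, since the $\Phi_i$ are eigenfunctions. All other terms that contain this change are $O(|t|^2\eta^2)$. Hence

$$|f(t)-f(0)-tf'(0)|\le C|t|^2\eta^2\qquad(|t|\le c/\delta).$$

By Cauchy's inequalities, the Taylor terms of order three and higher at $t=1$ sum to $O(\delta\eta^2)$.

The same argument applies to the capacity, which is a minimal Dirichlet integral. The equilibrium potential replaces the $\Phi_i$, and $Z$ is extended outwards and cut off. The explicit integrals for volume and area have remainders $O(\delta\eta^2)$ and $O(\delta\|v\|^2_{H^1})$, and the area enters $\mathcal L$ with a factor proportional to $g$. For small $\delta$, all remainders are dominated by (3.7). So $\mathcal L$ has a strict local minimum, and therefore so has $E$ at fixed volume. ∎

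The next theorem shows that the shell closure, the bound $\kappa>1$ and the radial shell effect are all needed.

**Theorem 2.** *A large spherical bubble is not a local minimum in any of the following cases.*

*(a) $N$ is not of the form $2(\ell+1)^2$.*

*(b) $N$ is magic and $\kappa$ stays in a compact subset of $(0,1)$.*

*(c) $N$ is magic, the radii make $E_{\rm LD}$ stationary, and (2.2) is replaced by $E_{\rm shell}=\sum_i\lambda_i(n_i-\bar n_i)$, smoothed over a fixed number of angular shells.*

In (c), $n_i$ are the sharp occupation numbers and $\bar n_i=F((\lambda_i-\tilde\lambda)/\gamma_S)$. The fixed smooth function $F$ equals 1 below $-1$ and 0 above 1. The width $\gamma_S$ is a fixed multiple of the gap of the undeformed bubble, and $\tilde\lambda$ is determined by $\sum\bar n_i=N$. As usual, the smoothed level density at $\tilde\lambda$ is assumed comparable to the mean density, which is of order $\ell/\gamma_S$.

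*Proof.* Part (a) is the Jahn–Teller effect. A quadrupole deformation with $\tau=0$ splits the partly filled multiplet by a nonzero traceless matrix. Its occupied levels fall in first order, while no other term changes in that order.

In (b), either the bubble is not stationary, or (3.4) gives $Q_1\to(3-2/x)\tau^2<0$. The cavity then moves off centre.

For (c), we deform only the outer surface, with $L=3$:

$$\beta_2=0,\qquad \beta_1=\pi\varepsilon\tau Y-\tfrac32(\pi\varepsilon\tau)^2.$$

This conserves the volume to second order. By parity, no level moves in first order. For $l\ge2$ we have $w_{ll}=\chi_l=0$ by (2.12), and $\Gamma_l=O(\varepsilon^2)\tau^2$ by (2.17). By (2.10) and (2.7), the mean shift of each multiplet near the Fermi level is

$$\big(3+3\pi\varepsilon+O(\varepsilon^2)\big)\tau^2.$$

The shell energy can be written as $\sum_i(\lambda_i-\tilde\lambda)(n_i-\bar n_i)$. It is unchanged by a common shift and depends on only $O(\ell)$ levels. Its derivatives with respect to these levels are bounded, and equal within a multiplet. It therefore changes by $O(\ell\varepsilon^2)\tau^2=O(\varepsilon)\tau^2$.

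Put $X_1=q^2e_0^2/16\pi\sigma R_1^3$. The liquid-drop energy changes by Rayleigh's expression

$$2\pi\sigma R_1^2(L-1)(L+2-4X_1)(\pi\varepsilon\tau)^2.$$

Stationarity of $E_{\rm LD}$ means $X_1=1+R_1/R_2>2$. For $L=3$ the change is thus below $-12\pi^3\sigma\tau^2$, which outweighs the shell term for small $\varepsilon$. ∎

**Charges and materials.** By (3.1), $q\propto N^{3/4}$. Hence $q/n\to0$, the surface field falls like $N^{-1/4}$, and the fissility $X_0=q^2e_0^2/16\pi\sigma R_0^3$ grows like $N^{1/2}$.

The factor $T\kappa^{-5/2}$ in (3.1) decreases strictly with $\kappa$, and the exact stationary charge is continuous in $\kappa$. For a given metal and each large magic $N$, the intermediate value theorem therefore yields a stable bubble for every integer $q$ in an interval of length proportional to $N^{3/4}$.

The sodium and antimony parameters of Ref. [5] have $\sigma<\sigma_e$ and fall under (B). In terms of the Wigner–Seitz radius $r_s$, that range is approximately $1.64<h/r_s<2.14$.

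## 4 Summary and discussion

We have proved that infinitely many magic bubbles are local minima against independent deformations of both surfaces, at arbitrarily large fissility. Earlier evidence concerned a single deformation parameter [5].

The three terms of Eq. (3.4) have distinct origins.

- The first is the stiffness of a charged film of tension proportional to $T$. Such a film sits exactly at the Rayleigh limit, so its quadrupole mode is marginal.
- The second is the quantum size effect known from flat metal films [15]. It keeps the wall uniform when $k_Fh>\pi$.
- The third is the angular shell effect, which lifts the marginal mode. The factor $P_L(0)$ arises from averaging the deformation over great circles, as in periodic orbit theory [16], and it vanishes for odd $L$.

A spheroidal calculation tests the third term but cannot detect the odd modes. Theorem 2(c) shows that this matters for large bubbles.

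Our results are asymptotic, and we have not computed $\ell_0$. They therefore neither confirm nor refute the particular 200-electron example of Ref. [5]. The exact formulas (2.10) and (3.3) apply to that example within the model (2.2) and could be evaluated numerically. As in Ref. [5], the potential is not self-consistent and the ionic structure is ignored. Barrier heights, lifetimes and bubbles with several occupied radial modes remain open.
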